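\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\silver}{\mathbb V}
\newcommand{\mathias}{\mathbb{MA}}
\newcommand{\cF}{\mathcal F}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\restric}{{\upharpoonright}}

\begin{document}

\title[Lebesgue and Ramsey without Baire]{Lebesgue measurability and the Ramsey property without the Baire property}
\author{Claude}
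\date{Autonomous unpublished manuscript}

\begin{abstract}
From an inaccessible cardinal we construct a model of $\ZF+\DC$ in which every set of reals is Lebesgue measurable, is completely Ramsey and has the perfect set property, while some set of reals lacks the Baire property. In particular, the Ramsey property for all sets does not imply the Baire property for all sets. In the same model, measurability fails for all versions of Silver and Mathias forcing parametrized by positive density. The proof amalgamates conditions along a random directed graph.
\end{abstract}
\maketitle

\section{Introduction}

Each of the classical tree-forcings carries a notion of regularity for sets of reals. Cohen forcing gives the Baire property, random forcing gives Lebesgue measurability, and Mathias forcing gives the complete Ramsey property. In Solovay's model every set has all three, and the perfect set property as well \cite{Solovay,Mathias}. To learn how these properties depend on each other, one needs models in which some of them hold for all sets and others do not.

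At the second projective level much is known. If all $\mathbf\Sigma^1_2$ sets are Lebesgue measurable, then they all have the Baire property \cite{Bartoszynski,RS}, whereas the Ramsey property for these sets does not have this consequence \cite{JS}. Further comparisons at the second and third level can be found in \cite{BL,BHL,FFK}. Separations for the family of all sets are harder, since no auxiliary set defined in the model may escape the properties one wants to keep. Shelah \cite{Shelah85} showed that Lebesgue measurability of all sets does not imply the Baire property, and Friedman and Schrittesser \cite{FS} proved a projective version. The table lists the models of $\ZF+\DC$ closest to ours.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
Model & Holds for all sets & Fails for some set\\ \hline
Shelah \cite{Shelah84} & Baire & Lebesgue\\ \hline
Shelah \cite{Shelah85} & Lebesgue & Baire\\ \hline
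Di Prisco--Todorcevic \cite{DT} & perfect set property & Lebesgue, Baire, Ramsey\\ \hline
Laguzzi \cite{Laguzzi} & Silver & Miller, Lebesgue\\ \hline
\end{tabular}
\end{center}

None of these decides whether the Ramsey property implies the Baire property. As far as we know this has remained open, with or without Lebesgue measurability as a further hypothesis. The Ramsey property does share consequences with the Baire property. For instance, He, Luo and Zhang \cite{HLZ} recently showed that it excludes Vitali sets and maximal independent families. Moreover, Laguzzi, Mildenberger and Stuber-Rousselle \cite{LMS} proved that measurability for $\mathias^+_\varepsilon$, Mathias forcing with reservoirs of upper density at least $\varepsilon$, does imply the Baire property. We show that for Mathias forcing itself the implication fails, even in the presence of the other two properties of Solovay's model.

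\begin{maintheorem}
If $\ZFC$ with an inaccessible cardinal is consistent, then so is $\ZF+\DC$ together with the following statements.
\begin{enumerate}
\item Every set of reals is Lebesgue measurable.
\item Every subset of $[\omega]^\omega$ is completely Ramsey.
\item Every uncountable set of reals has a perfect subset.
\item Some set of reals lacks the Baire property. More generally, for every nondecreasing unbounded $h\colon\omega\to\omega\setminus\{0\}$ there is a set that is not $\bT$-measurable for any tree-forcing $\bT$ consisting of $h$-dense Silver trees.
\end{enumerate}
\end{maintheorem}

The inaccessible is necessary for (1) by \cite{Shelah84}. Item (2) gives Silver, Laver, Miller and Sacks measurability of all sets (see \cite{BL,BHL}). Item (4), whose terms are defined below, covers Cohen forcing and all eight density forcings of \cite{LMS}. So in this model Silver and Mathias measurability hold, and both fail once a density requirement is imposed, however weak.

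We force over Solovay's model with a $\sigma$-closed poset and derive regularity from the amalgamation of conditions over small models. This scheme is due to Di Prisco and Todorcevic \cite{DT} and to Larson and Zapletal \cite{LZ}, who apply it to measure and category in \cite[Section 14.3]{LZ}. Our amalgamated conditions are not mutually generic, as in their weakly balanced forcings. Amalgamating over random reals in order to keep measurability goes back to Shelah \cite{Shelah85}. Our task is to amalgamate over random reals and over Mathias reals with one and the same poset.

In Section 2 we put a random directed graph on each level of a finitely branching tree. In Section 3 we force with thin subtrees, requiring that old trees eventually point to everything new. A condition can use this requirement to keep all later trees away from the narrow sets of a random or Mathias extension. In Section 4 we show that two conditions restricted in this way have copies that point to each other, and hence are compatible. This is the main step. Section 5 proves (1)--(3), and Section 6 proves (4).

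We now fix terminology and recall the facts that we use.

\begin{definition}
A \emph{tree-forcing} is a set $\bT$ of perfect subtrees of $2^{<\omega}$, ordered by inclusion and closed under restricting a tree to one of its nodes. A set $Z\subseteq2^\omega$ is \emph{$\bT$-nowhere dense} if every $t\in\bT$ has an extension $t'$ with $[t']\cap Z=\emptyset$. It is \emph{$\bT$-meager} if it is a countable union of such sets. A set $X$ is \emph{$\bT$-measurable} if every $t\in\bT$ has an extension $t'$ such that $[t']\cap X$ or $[t']\setminus X$ is $\bT$-meager.
\end{definition}

\begin{definition}
A \emph{Silver tree} is a tree $t$ whose branches are the total extensions of a function from $\omega\setminus A_t$ to $2$, where the set $A_t$ of splitting levels is infinite. It is \emph{$h$-dense} if $\limsup_n|A_t\cap n|/h(n)>0$.
\end{definition}

Cohen conditions and Mathias conditions, viewed as trees, are Silver trees. The forcings $\silver^\pm_\varepsilon$, $\silver^\pm$, $\mathias^\pm_\varepsilon$, $\mathias^\pm$ of \cite{LMS} consist of the Silver or Mathias trees for which the upper ($+$) or lower ($-$) density of $A_t$ is at least $\varepsilon$, or positive. All these trees are $h$-dense for $h(n)=n+1$.

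An extension $M'$ of $M$ has the \emph{Laver property} if, for every sequence $\langle F_n\rangle\in M$ of finite sets and every $f\in M'\cap\prod_nF_n$, there is $\langle E_n\rangle\in M$ with $|E_n|\le2^n$ and $f(n)\in E_n$ for all $n$.

Throughout, $\kappa$ is inaccessible in $L$, the filter $G$ is $\mathrm{Coll}(\omega,{<}\kappa)$-generic over $L$, and $W=L(\mathbb R)^{L[G]}$. We work in $L[G]$ unless stated otherwise. A \emph{small model} is a model $K=L[a]$ for a real $a$. A set is \emph{$K$-definable} if it is definable in $L[G]$ from ordinals and elements of $K$.

\begin{fact}[see \cite{Solovay,Mathias,BJ}]\label{solovay}
Let $K$ be a small model.
\begin{enumerate}[(a)]
\item $W$ satisfies $\ZF+\DC$. In $W$ every subset of $[\omega]^\omega$ is completely Ramsey, and every subset of a Polish space is measurable for every Borel probability measure. Every element of $W$ is $M$-definable for some small model $M$.
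\item If $R\in K$ has size $<\kappa$ in $K$, then $\mathcal P(R)\cap K$ is countable.
\item If $E$ is a nonempty $K$-definable set of reals, then $K$ contains a poset $R$ of size $<\kappa$ and an $R$-name that every $K$-generic filter in $L[G]$ evaluates to a member of $E$.
\item If $m$ is a Mathias real over $K$, then so is every infinite $x\subseteq m$, and $K[x]$ has the Laver property over $K$.
\end{enumerate}
\end{fact}

\section{A random directed graph}

Working in $L$, we choose integers $u_n$ recursively and put
\[
\ell_n=2^{u_n},\qquad N_n=2^{\ell_n},\qquad \Omega_n=N_0\times\dots\times N_n,\qquad \Omega=\bigcup_n\Omega_n .
\]
We take $u_n$ so large that $u_n\ge2^{n+2}$, that $u_n\ge\sum_{m<n}|\Omega_m|$, and that Lemma~\ref{graph} holds. The set $\Omega$ is a tree under end-extension, and its elements are called \emph{vertices}. With $\Omega_{-1}=\{\emptyset\}$, each $\eta\in\Omega_{n-1}$ has $N_n$ children in $\Omega_n$. Note that $|\Omega_n|\le u_nN_n\le2^{2\ell_n}$.

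Suppose that $\to$ is a directed graph on $\Omega_n$. For $a,b\subseteq\Omega_n$ we write $a\to b$ if every vertex of $a$ points to every vertex of $b$. We call $a$ and $b$ \emph{linked} if $a\to b$ and $b\to a$. The empty set is linked with every set. For $A\subseteq\Omega_n$, $\eta\in\Omega_{n-1}$ and $s\ge1$ let
\begin{align*}
C(A,\eta)&=\{v\notin A: v\text{ is a child of }\eta,\ (\forall a\in A)(a\to v\wedge v\not\to a)\},\\
\beta_n(s)&=5s\ell_n4^{s^2}.
\end{align*}

\begin{lemma}\label{graph}
If $u_n$ is large enough, there is a directed graph without loops on $\Omega_n$ with the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item If $|A|\le\ell_n/8$ and $\eta\in\Omega_{n-1}$, then $|C(A,\eta)|\ge\sqrt{N_n}$, and for each $e\in\Omega_n$ at most two thirds of the members of $C(A,\eta)$ point to $e$.
\item Let $s\ge1$ and $\beta=\beta_n(s)$. If $a_1,\dots,a_\beta,g_1,\dots,g_\beta\subseteq\Omega_n$ are pairwise disjoint nonempty sets of size at most $s$, then some $a_i$ is linked with some $g_j$.
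\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$ from $\ell_n$ and $N_n$. Include each arrow between distinct vertices independently with probability $1/2$.

For (G1), fix $A,\eta,e$. The size of $C(A,\eta)$ is a sum of independent indicators, with mean $\mu\ge4^{-|A|}(N-|A|)\ge N^{3/4}/2$. The number of its members pointing to $e$ is $0$ if $e\in A$. Otherwise it is a sum of independent indicators with mean at most $\mu/2$. By Chernoff's bound, the first number is at least $0.9\mu$ and the second at most $0.6\mu$, except with probability $2\exp(-\gamma\mu)$, where $\gamma>0$ is absolute. There are $2^{O(\ell^2)}$ triples $(A,\eta,e)$, while $\mu\ge2^{3\ell/4-1}$. So the probability that (G1) fails tends to $0$ as $u_n$ grows.

For (G2), fix $s$ and the $2\beta$ sets. The $\beta^2$ events ``$a_i$ is linked with $g_j$'' are independent, and each has probability at least $4^{-s^2}$. They all fail with probability at most $\exp(-\beta^24^{-s^2})=\exp(-5s\ell\beta)$. There are at most $|\Omega_n|^{2s\beta}\le16^{s\ell\beta}$ choices of the sets, and $16\exp(-5)<1/9$. So (G2) fails with probability at most $\sum_{s\ge1}9^{-s}=1/8$.
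\end{proof}

The second half is the usual probabilistic construction of bipartite Ramsey graphs, or two-source dispersers; compare \cite{Erdos,CG}. We fix such a graph for each $n$.

\begin{definition}
A family $\cF$ of subsets of $\Omega_n$ is \emph{$m$-wide} if every set of at most $m$ vertices is disjoint from some member of $\cF$.
\end{definition}

In the next lemma it is important that the size of $\Bad$ does not depend on $m$.

\begin{lemma}\label{wide}
Let $s\ge 1$, $m\in\omega$ and $\beta=\beta_n(s)$. Let $\cF$ be an $s\beta(m+s+1)$-wide family of subsets of $\Omega_n$ of size at most $s$. Then there is a set $\Bad\subseteq\Omega_n$ of size at most $s\beta$ with the following property. Whenever $g,C\subseteq\Omega_n$ satisfy $|g|\le s$, $g\cap\Bad=\emptyset$ and $|C|\le m$, some member of $\cF$ is linked with $g$ and disjoint from $C$.
\end{lemma}

\begin{proof}
This is trivial if $\emptyset\in\cF$. Otherwise use wideness to choose pairwise disjoint $a_i\in\cF$ for $i<\beta(m+s+1)$. Call a nonempty set of size at most $s$ \emph{bad} if it is linked with at most $m$ of the $a_i$.

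Suppose that there are $\beta$ pairwise disjoint bad sets. At most $\beta m$ of the $a_i$ are linked with one of them, and at most $\beta s$ meet one of them. At least $\beta$ of the $a_i$ remain, which contradicts (G2).

Let $\Bad$ be the union of a maximal disjoint family of bad sets. Then $|\Bad|\le s\beta$. A set $g$ as in the statement is not bad, so it is linked with at least $m+1$ of the $a_i$. At most $m$ of these meet $C$.
\end{proof}

\section{Forcing with thin trees}

For $S\subseteq\Omega$ we write $S(n)=S\cap\Omega_n$.

\begin{definition}
Let $S,y,z\subseteq\Omega$.
\begin{enumerate}[(a)]
\item $S$ is \emph{thin} if there is $k$ with $|S(n)|\le u_n^k$ for all $n$.
\item $S$ is \emph{narrow} if there is $k$ with $|S(n)|\le2^{u_n^k}$ for all $n$.
\item $y$ \emph{evades} a model $K$ if $y\cap S$ is finite for every narrow $S\in K$.
\item $z\to y$ means that $z(n)\to y(n)$ for almost all $n$.
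\end{enumerate}
\end{definition}

The thin sets form an ideal containing the finite sets, and so do the narrow sets. Since there are no loops, $z\to y$ implies that $z\cap y$ is finite.

A sequence $\langle a_j:j<\omega\rangle$ of subsets of $\Omega$ is \emph{normal} if it increases under inclusion and $|a_j(n)|\le u_n^j$ for all $j,n$. Every countably generated ideal of thin sets is generated by a normal sequence, which we call a \emph{normal basis}. To get one, start an increasing generating sequence with $\emptyset$ and repeat its terms as necessary.

A \emph{thin tree} is a thin subset of $\Omega$ closed under nonempty initial segments. A \emph{branch} is a thin tree with exactly one vertex on each level.

\begin{definition}
A condition of $\bP$ is an ideal $p$ on $\Omega$ that contains all finite sets and is generated by countably many thin trees. Put
\[
p^\to=\{y\text{ thin}:z\to y\text{ for all }z\in p\}.
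\]
We let $q\le p$ if $p\subseteq q$ and every member of $q$ is the union of a member of $p$ and a member of $p^\to$.
\end{definition}

The family $p^\to$ is an ideal, and $p\subseteq q$ implies $q^\to\subseteq p^\to$. Hence $\le$ is transitive. The union of a decreasing $\omega$-sequence of conditions is a lower bound, so $\bP$ is $\sigma$-closed. Conditions are coded by reals, and $\bP\in W$.

Our model is $W[F]$, where $F$ is $\bP$-generic over $W$. By $\sigma$-closure and $\DC$ in $W$, it satisfies $\ZF+\DC$ and has the same reals as $W$. Forcing with $\bP$ always means forcing over $W$.

\begin{lemma}\label{basic}
Let $q\le p$.
\begin{enumerate}
\item The ideal $q\cap p^\to$ is countably generated, and together with $p$ it generates $q$.
\item Every branch in $q\setminus p$ belongs to $p^\to$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the members of an increasing generating sequence of $q$ as $z_j\cup y_j$, with $z_j\in p$ and $y_j\in p^\to$. Each member of $p^\to$ has finite intersection with each $z_j$. So the $y_j$ and the finite sets generate $q\cap p^\to$.

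(2) Such a branch is contained in $T\cup y$ for a tree $T\in p$ and some $y\in p^\to$. It is not contained in $T$, so it has only finitely many vertices in $T$.
\end{proof}

Given $p$, fix a normal basis $\langle z_j\rangle$ of $p$. Let $A^p_n=z_j(n)$ for the largest $j$ with $u_n^j\le\ell_n/8$. This $j$ tends to infinity with $n$. Thus (G1) applies to $A^p_n$, and
\begin{equation}\label{An}
\text{every }z\in p\text{ satisfies }z(n)\subseteq A^p_n\text{ for almost all }n.
\end{equation}

\begin{definition}
A \emph{guard} for $p$ is a sequence $\bar w=\langle w_k:k<\omega\rangle$ of thin trees in $p^\to$. We write $p[\bar w]$ for the ideal generated by $p$ and the $w_k$; it is a condition below $p$. The guard \emph{blocks} $S\subseteq\Omega$ if
\begin{enumerate}[(i)]
\item $w_k\cap S$ is finite for every $k$, and
\item there is $k$ such that, for almost all $n$, no $e\in S(n)$ satisfies $w_k(n)\to\{e\}$.
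\end{enumerate}
\end{definition}

A guard that blocks $S$ also blocks every subset of $S$.

\begin{lemma}\label{block}
If a guard $\bar w$ for $p$ blocks $S$ and $q\le p[\bar w]$, then every member of $q\cap p^\to$ has finite intersection with $S$.
\end{lemma}

\begin{proof}
Such a member $y$ is contained in $z\cup w_0\cup\dots\cup w_k\cup y'$ for some $k$, some $z\in p$ and some $y'\in p[\bar w]^\to$. The set $y\cap z$ is finite because $y\in p^\to$. The sets $w_i\cap S$ are finite by (i), and $y'\cap S$ is finite by (ii).
\end{proof}

\begin{lemma}\label{randomguard}
For every $p\in\bP$ there is a Borel probability measure concentrating on the guards for $p$ such that each narrow set is blocked by almost every guard.
\end{lemma}

\begin{proof}
Build the trees $w_k$ independently and level by level, starting from $w_k(-1)=\{\emptyset\}$. For each $\eta\in w_k(n-1)$, draw $u_n^{k+2}$ vertices independently and uniformly from $C(A^p_n,\eta)$. Let $w_k(n)$ be the set of vertices drawn. Then $1\le|w_k(n)|\le u_n^{k+3}$, so $w_k$ is a thin tree. It lies in $p^\to$ by \eqref{An}.

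By (G1), for each $e\in\Omega_n$ we have
\[
\Pr[e\in w_k(n)]\le u_n^{k+2}N_n^{-1/2},\qquad \Pr[w_k(n)\to\{e\}]\le(2/3)^{u_n^{k+2}}.
\]
Suppose that $|S(n)|\le2^{u_n^i}$ for all $n$. For fixed $k$ and large $n$, the probability that $w_k(n)$ meets $S(n)$ is at most $2^{u_n^i}u_n^{k+2}2^{-\ell_n/2}\le2^{-n}$. For large $n$, the probability that $w_i(n)\to\{e\}$ for some $e\in S(n)$ is at most $2^{u_n^i}(2/3)^{u_n^{i+2}}\le2^{-n}$. The Borel--Cantelli lemma gives (i) and (ii).
\end{proof}

\section{Amalgamation}

We first show that evading sets have perfectly many generic copies that point to each other. Then we apply this to conditions of $\bP$.

\subsection{Generic copies of evading sets}

\begin{theorem}\label{copies}
Let $K$ be a small model, let $R\in K$ be a poset of size $<\kappa$, and let $r_0,r_1\in R$. Let $\langle\dot a_j:j<\omega\rangle$ and $\dot y$ be $R$-names in $K$. Suppose it is forced that $\langle\dot a_j\rangle$ is normal, that each $\dot a_j$ evades $K$, and that $\dot y\in2^\omega\setminus K$.

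Then there are $K$-generic filters $H_c\ni r_{c(0)}$, for $c\in2^\omega$, with the following properties. Here $a^c_j$ and $y_c$ are the values of the names under $H_c$, and $U_j=\bigcup_ca^c_j$.
\begin{enumerate}
\item Every dense open $D\subseteq R$ in $K$ has a finite subset that meets every $H_c$.
\item The map $c\mapsto y_c$ is continuous and injective.
\item Each $U_j$ is thin, and $a^c_i\to U_j\setminus a^c_j$ for all $i,j,c$.
\end{enumerate}
\end{theorem}

The difficulty is that a condition meeting a dense set may determine a long stretch of $\dot a_j$, and all other copies must be linked with that stretch. The next two lemmata provide states from which a copy can respond. Until the proof of the theorem we work in $K$.

A \emph{$j$-record} of length $n$ is an array $\sigma=\langle\sigma_i(m):i\le j,\ m<n\rangle$ such that $\sigma_0(m)\subseteq\dots\subseteq\sigma_j(m)\subseteq\Omega_m$ and $|\sigma_i(m)|\le u_m^i$. We write $|\sigma|=n$. Let $\nu_j(n)$ be the number of $j$-records of length $n$. Each of them has $\nu_j(n+1)/\nu_j(n)$ extensions of length $n+1$, and
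\[
\nu_j(n)\le(j+2)^{u_n}\le2^{u_n^{j+1}}.
\]
A condition $r\in R$ \emph{realizes} $\sigma$ if it forces $\dot a_i(m)=\sigma_i(m)$ for all $i\le j$ and $m<|\sigma|$.

We use the constants
\[
k_j=2^{j+1},\qquad s_j(n)=u_n^{3j+3},\qquad b_j(n)=k_j^2\,\nu_{j+1}(n)\,s_j(n)\,\beta_n(s_j(n)).
\]
All factors here are at most $2^{u_n^e}$ for an exponent $e$ depending only on $j$. So we can fix an increasing sequence of integers $e_j$ such that $\lambda_j(n)=2^{u_n^{e_j}}$ satisfies, for all $j$ and $n$,
\begin{equation}\label{capacity}
\lambda_j(n)\ge\nu_{j+1}(n)\cdot s\,\beta_n(s)\,(b_j(n)+s+1),\quad\text{where }s=s_j(n).
\end{equation}

\begin{definition}
Let $r\in R$ and let $\sigma$ be a $j$-record of length $n$. The pair $(r,\sigma)$ is \emph{$j$-good} if, for every $S\subseteq\Omega$ in $K$ with
\[
|S(m)|\le\lambda_j(m)/\nu_j(n)\quad\text{for all }m\ge n,
\]
there is $r'\le r$ that realizes $\sigma$ and forces $\dot a_j(m)\cap S(m)=\emptyset$ for all $m\ge n$.
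\end{definition}

\begin{lemma}\label{goodexists}
For all $r$, $j$ and $n_*$ there is a $j$-good pair $(r,\sigma)$ with $|\sigma|\ge n_*$.
\end{lemma}

\begin{proof}
Otherwise choose, for each $j$-record $\sigma$ with $|\sigma|\ge n_*$, a set $S_\sigma$ witnessing that $(r,\sigma)$ is not $j$-good. Put
\[
S(m)=\bigcup\{S_\sigma(m):n_*\le|\sigma|\le m\}.
\]
Then $|S(m)|\le(m+1)\lambda_j(m)$, so $S$ is narrow. Since $\dot a_j$ is forced to evade $K$, there are $n\ge n_*$ and $r'\le r$ forcing $\dot a_j(m)\cap S(m)=\emptyset$ for all $m\ge n$. Extend $r'$ to realize some $j$-record $\sigma$ of length $n$. This contradicts the choice of $S_\sigma$.
\end{proof}

\begin{lemma}\label{goodextends}
Let $(r,\sigma)$ be $j$-good and $|\sigma|=n$. Then the family
\[
\cF(r,\sigma)=\{\sigma'_j(n):\sigma'\text{ extends }\sigma,\ |\sigma'|=n+1,\ (r,\sigma')\text{ is }j\text{-good}\}
\]
is $\lambda_j(n)/\nu_j(n)$-wide. In particular, $\sigma$ has extensions $\sigma'$ of every greater length with $(r,\sigma')$ $j$-good.
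\end{lemma}

\begin{proof}
Suppose that $C\subseteq\Omega_n$ has size at most $\lambda_j(n)/\nu_j(n)$ and meets every member of the family. For each extension $\sigma'$ of length $n+1$ with $\sigma'_j(n)\cap C=\emptyset$, choose $S_{\sigma'}$ witnessing that $(r,\sigma')$ is not $j$-good. Put $S(n)=C$, and $S(m)=\bigcup_{\sigma'}S_{\sigma'}(m)$ for $m>n$. For $m>n$ we have
\[
|S(m)|\le\frac{\nu_j(n+1)}{\nu_j(n)}\cdot\frac{\lambda_j(m)}{\nu_j(n+1)}=\frac{\lambda_j(m)}{\nu_j(n)}.
\]
Take $r'\le r$ as in the definition of goodness for $S$, and extend it to realize a $j$-record $\sigma'$ of length $n+1$. Then $\sigma'$ extends $\sigma$ and $\sigma'_j(n)\cap C=\emptyset$. This contradicts the choice of $S_{\sigma'}$.
\end{proof}

Suppose that $(r,\sigma)$ is $j$-good or $(j+1)$-good, and that $|\sigma|=n$. By Lemma~\ref{goodextends} and \eqref{capacity}, Lemma~\ref{wide} applies to $\cF(r,\sigma)$ with $s=s_j(n)$ and $m=b_j(n)$. Let $\Bad_j(r,\sigma)\subseteq\Omega_n$ be the set that it gives, chosen canonically. The function $\Bad_j$ belongs to $K$.

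\begin{proof}[Proof of Theorem~\ref{copies}]
Enumerate the dense open subsets of $R$ in $K$ as $\langle D_j:j<\omega\rangle$. We proceed in rounds. At the start of round $j$ there are $k_j$ \emph{players} $\xi\in2^{j+1}$. Player $\xi$ holds a $j$-good pair $(r_\xi,\sigma^\xi)$, and all these records have the same length $n_j$. For round $0$ we take the conditions $r_0,r_1$, with records given by Lemmata~\ref{goodexists} and~\ref{goodextends}.

In round $j$ each player takes one turn. In its turn, a player replaces its pair by $k_j$ \emph{alternatives}, each of which is $(j+1)$-good. Between turns, all records held have the same length.

\smallskip
\emph{The turn of $\xi$.} Let $n$ be the current length, and let $(r_\xi,\sigma)$ be the pair now held by $\xi$. Call the pairs held by the other players \emph{passive}. There are at most $k_j^2-k_j$ of them, each $j$-good or $(j+1)$-good. For $m\ge n$ let $S(m)$ be the union of the sets $\Bad_j(r,\rho')$, where $(r,\rho)$ is passive, $\rho'$ is an extension of $\rho$ of length $m$, and $(r,\rho')$ is good. Then $S\in K$, and by \eqref{capacity}
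\[
|S(m)|\le b_j(m)\le\lambda_j(m)/\nu_j(n).
\]
So there is $r'\le r_\xi$ that realizes $\sigma$ and forces $\dot a_j(m)\cap S(m)=\emptyset$ for all $m\ge n$.

Since $\dot y$ is forced to be new, $r'$ has $k_j$ extensions in $D_j$ that decide pairwise incomparable initial segments of $\dot y$. Complete each of them to a $(j+1)$-good pair, using a common length $n'>n$. These pairs are the alternatives of $\xi$. The record $\rho$ of an alternative is realized by some extension of $r'$. Hence $\rho$ agrees with $\sigma$ wherever $\sigma$ is defined, and $\rho_j(m)\cap S(m)=\emptyset$ for $n\le m<n'$.

We now extend the passive records to length $n'$, one level at a time, without changing their conditions. At level $m$ we treat the passive pairs one after another. Let $(r,\rho)$ be the next one, with $|\rho|=m$. Let $g\subseteq\Omega_m$ be the union of the $j$-th components at level $m$ of the alternatives of $\xi$ and of the passive records already treated. Then
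\[
|g|\le k_j^2u_m^j\le s_j(m),
\]
and inductively $g$ is disjoint from $S(m)\supseteq\Bad_j(r,\rho)$. By Lemma~\ref{wide} with $C=S(m)$, some member of $\cF(r,\rho)$ is linked with $g$ and disjoint from $S(m)$. Extend $\rho$ by one level so that the pair stays good and this member is its top component. Its $j$-th component is then also linked with $g$ and disjoint from $S(m)$. This completes the turn.

\smallskip
\emph{The end of the round.} Let $n_{j+1}$ be the length reached after all turns. By construction,
\begin{equation}\label{linked}
\begin{minipage}{0.8\textwidth}
if $\rho$ and $\rho'$ are records held by different players and $n_j\le m<n_{j+1}$, then $\rho_j(m)$ and $\rho'_j(m)$ are linked.
\end{minipage}
\end{equation}
Each of the $k_j$ players has $k_j$ alternatives, with pairwise incomparable initial segments of $\dot y$. We select one alternative for each player so that the selected segments are pairwise incomparable. To do so, select a longest segment among all. It is comparable with at most one segment of each other player. Discard those segments and repeat with the remaining players. Give the pair selected for $\xi$ to both $\xi^\frown0$ and $\xi^\frown1$. This starts round $j+1$.

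\smallskip
\emph{Verification.} Let $H_c$ be the filter generated by the decreasing sequence $\langle r_{c\restric(j+1)}:j<\omega\rangle$. The finite set $\{r_\xi:\xi\in2^{j+2}\}$ is contained in $D_j$ and meets every $H_c$. This gives genericity and (1). It also shows that each digit of $y_c$ depends on finitely many digits of $c$. The selection at the end of each round makes $c\mapsto y_c$ injective. So (2) holds.

For every $j$, the condition $r_{c\restric(j+2)}$ realizes $\sigma^{c\restric(j+1)}$. Thus the records along $c$ give the true values of the sets $a^c_i$. Let $l\ge i,j$ and $n_l\le m<n_{l+1}$. If $c\restric(l+1)=d\restric(l+1)$, then $a^c_j(m)=a^d_j(m)$. Otherwise $a^c_l(m)$ and $a^d_l(m)$ are linked by \eqref{linked}, and hence so are their subsets $a^c_i(m)$ and $a^d_j(m)$. It follows that
\[
a^c_i(m)\to U_j(m)\setminus a^c_j(m)\quad\text{and}\quad|U_j(m)|\le2^{l+1}u_m^j\le u_m^{j+1},
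\]
where the last inequality uses $l\le n_l\le m$. This covers almost all $m$, so (3) holds.
\end{proof}

\subsection{Amalgamating conditions}

\begin{theorem}\label{amalgam}
Let $K$ be a small model containing a normal basis of $p\in\bP$. Let $\bar w$ be a guard for $p$ that blocks every narrow set in $K$. Suppose that $D_0,D_1\subseteq\bP\times2^\omega$ are $K$-definable, and that each of them contains a pair $(q,y)$ with $q\le p[\bar w]$ and $y\notin K$.

Then there are $q_*\le p$ and pairs $(q_c,y_c)\in D_{c(0)}$, for $c\in2^\omega$, such that $q_*\le q_c$ for all $c$, and $c\mapsto y_c$ is continuous and injective.
\end{theorem}

\begin{proof}
Let $\langle z_j\rangle\in K$ be a normal basis of $p$. For $i<2$ let $E_i$ be the set of triples $(\langle T_j\rangle,\langle a_j\rangle,y)$ such that
\begin{itemize}
\item $\langle T_j\rangle$ is an increasing sequence of thin trees generating a condition $q\le p$;
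\item $\langle a_j\rangle$ is a normal basis of $q\cap p^\to$, and each $a_j$ evades $K$;
\item $y\notin K$ and $(q,y)\in D_i$.
\end{itemize}
This set is $K$-definable, since the definition does not mention $\bar w$. It is nonempty by Lemmata~\ref{basic} and~\ref{block}.

Apply Fact~\ref{solovay}(c) to $E_0$ and $E_1$. Let $R$ be the disjoint sum of the two posets, let $r_0,r_1$ be their largest elements, and combine the names. Every condition of $R$ lies in a $K$-generic filter in $L[G]$, so the hypotheses of Theorem~\ref{copies} are forced. That theorem gives filters $H_c$, and hence triples $(\langle T^c_j\rangle,\langle a^c_j\rangle,y_c)\in E_{c(0)}$. Let $q_c$ be the corresponding conditions. Let $q_*$ be the ideal generated by $p$ and the sets $U_j=\bigcup_ca^c_j$.

By Theorem~\ref{copies}(1), a name for an integer takes only finitely many values under the filters $H_c$. We use this twice. First, for given $i$ and $j$, the level from which $z_i(n)\to a^c_j(n)$ holds is bounded independently of $c$. Hence $U_j\in p^\to$. Second, for each $j$ there is $i$ such that, for all $c$,
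\[
T^c_j\subseteq z_i\cup a^c_i\quad\text{and}\quad a^c_j\subseteq T^c_i.
\]
So the trees $\bigcup_cT^c_j$ are thin and generate $q_*$. Thus $q_*$ is a condition.

Fix $c$. The ideal $q_c$ is generated by $p$ and the sets $a^c_i$, so $q_c\subseteq q_*$. Moreover $U_j$ is the union of $a^c_j\in q_c$ and $U_j\setminus a^c_j$. The latter set lies in $q_c^\to$, by Theorem~\ref{copies}(3) and because $U_j\in p^\to$. Therefore $q_*\le q_c\le p$.
\end{proof}

\begin{corollary}\label{decide}
Let $K$, $p$ and $\bar w$ be as in Theorem~\ref{amalgam}. If $\tau\in W$ is a $K$-definable $\bP$-name and $x\in K\cap2^\omega$, then $p[\bar w]$ decides ``$x\in\tau$''.
\end{corollary}

\begin{proof}
Let $D_0=\{(q,y):q\Vdash x\in\tau\}$ and $D_1=\{(q,y):q\Vdash x\notin\tau\}$. These sets are $K$-definable. If $p[\bar w]$ does not decide the statement, Theorem~\ref{amalgam} applies to them. It gives a condition $q_*$ that forces both $x\in\tau$ and $x\notin\tau$.
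\end{proof}

\section{Measurability, the Ramsey property and perfect sets}

Every set of reals in $W[F]$ agrees with a set from Solovay's model on a large domain.

\begin{theorem}\label{structure}
For every $X\subseteq2^\omega$ in $W[F]$ there are a small model $M$ and a set $B\subseteq2^\omega$ in $W$ such that
\begin{enumerate}
\item $X\cap B\in W$;
\item $B$ has Lebesgue measure one;
\item $B$ contains every $x$ such that $M[x]$ has the Laver property over $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau\in W$ be a name for a subset of $2^\omega$, and let $p\in\bP$. We find a condition below $p$ that forces the conclusion. Choose a small model $M$ such that $\tau$ is $M$-definable and $M$ contains a normal basis of $p$. For a guard $\bar w$ for $p$, put
\[
B_{\bar w}=\{x\in2^\omega:\bar w\text{ blocks every narrow set in }M[x]\}.
\]
The set of pairs $(\bar w,x)$ with $x\in B_{\bar w}$ belongs to $W$. Hence it is measurable for the product of the measure from Lemma~\ref{randomguard} with Lebesgue measure. For each $x$ the model $M[x]$ has only countably many narrow sets, so $x\in B_{\bar w}$ for almost every $\bar w$. By Fubini's theorem there is $\bar w$ such that $B=B_{\bar w}$ has measure one. In particular, $\bar w$ blocks every narrow set in $M$.

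Suppose that $M[x]$ has the Laver property over $M$, and let $S\in M[x]$ satisfy $|S(n)|\le2^{u_n^k}$ for all $n$. There is a sequence in $M$ that lists, for each $n$, at most $2^n$ subsets of $\Omega_n$ of size at most $2^{u_n^k}$, one of which is $S(n)$. The union of all listed sets is a narrow set in $M$ containing $S$. So $\bar w$ blocks $S$, and $x\in B$.

For each $x\in B$, Corollary~\ref{decide} with $K=M[x]$ shows that $p[\bar w]$ decides ``$x\in\tau$''. Thus $p[\bar w]$ forces $\tau\cap B$ to equal $\{x\in B:p[\bar w]\Vdash x\in\tau\}$, which is a set in $W$.
\end{proof}

\begin{corollary}\label{LMR}
In $W[F]$ every set of reals is Lebesgue measurable, and every subset of $[\omega]^\omega$ is completely Ramsey.
\end{corollary}

\begin{proof}
Take $X$, $M$ and $B$ as in Theorem~\ref{structure}. The set $X\cap B$ is measurable in $W$, and hence in $W[F]$, since the two models have the same Borel codes. As $X\setminus B$ is null, $X$ is measurable.

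Now let $X\subseteq[\omega]^\omega$, identifying sets with their characteristic functions. Let $m$ be a Mathias real over $M$. Then $[m]^\omega\subseteq B$ by Fact~\ref{solovay}(d). Since $X\cap B$ is completely Ramsey in $W$, there is an infinite $m'\subseteq m$ such that $[m']^\omega$ is contained in $X$ or disjoint from $X$. So every set in $W[F]$ has a homogeneous set. Given a Mathias condition $(s,A)$, apply this to the preimage of $X$ under $x\mapsto s\cup f[x]$, where $f$ is the increasing enumeration of $A$. This shows that $X$ is completely Ramsey.
\end{proof}

\begin{theorem}\label{PSP}
In $W[F]$ every uncountable subset of $2^\omega$ has a perfect subset.
\end{theorem}

\begin{proof}
Suppose that $p$ forces $\tau\subseteq2^\omega$ to be uncountable. Choose $M$ as in the proof of Theorem~\ref{structure}. By Lemma~\ref{randomguard}, some guard $\bar w$ for $p$ blocks every narrow set in $M$. The set $M\cap2^\omega$ is countable in $W$, and $\bP$ adds no reals. So there are $q\le p[\bar w]$ and $y\notin M$ with $q\Vdash y\in\tau$.

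Apply Theorem~\ref{amalgam} with $K=M$ and $D_0=D_1=\{(q,y):q\Vdash y\in\tau\}$. The set $\{y_c:c\in2^\omega\}$ is perfect, hence belongs to $W$, and $q_*\le p$ forces it to be a subset of $\tau$.
\end{proof}

\section{The Baire property and density}

Fix a nondecreasing unbounded $h\colon\omega\to\omega\setminus\{0\}$. Partition $\omega$ into consecutive finite intervals $J_n$ such that
\[
h(\min J_n)\ge n\sum_{m\le n}|\Omega_m|.
\]
Number the vertices of $\Omega_n$ by the residues modulo $|\Omega_n|$. For $x\in2^\omega$ let $\hat x\subseteq\Omega$ be the set whose only vertex on level $n$ is the one numbered $\sum_{i\in J_n}x(i)$. The set $\hat x$ is narrow.

\begin{lemma}\label{hit}
Let $t$ be an $h$-dense Silver tree. There are infinitely many $n$ such that, for every $v\in\Omega_n$, the tree $t$ has a node all of whose extensions $x\in2^\omega$ satisfy $v\in\hat x$.
\end{lemma}

\begin{proof}
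Suppose that $|A_t\cap J_n|<|\Omega_n|$ for almost all $n$. Then $|A_t\cap i|\le h(i)/n+O(1)$ for $i\in J_n$, so $t$ is not $h$-dense. Hence $|A_t\cap J_n|\ge|\Omega_n|$ for infinitely many $n$. For such $n$, the sums over $J_n$ of the nodes of $t$ of length $\max J_n+1$ run through all residues.
\end{proof}

In $W[F]$, let $Y$ be the set of branches that belong to some condition in $F$. For $x\in2^\omega$ put
\[
Y(x)=\{y\in Y:y\cap\hat x\text{ is infinite}\}.
\]
Call $y\in Y(x)$ a \emph{last contact} of $x$ if $y'\to y$ for all $y'\in Y(x)\setminus\{y\}$. Let
\[
X_h=\{x\in2^\omega:x\text{ has a last contact }y\text{ with }\langle0\rangle\in y\}.
\]

\begin{theorem}\label{failure}
In $W[F]$, let $\bT$ be a tree-forcing consisting of $h$-dense Silver trees. For every $t\in\bT$, neither $[t]\cap X_h$ nor $[t]\setminus X_h$ is $\bT$-meager. In particular, $X_h$ is not $\bT$-measurable and does not have the Baire property.
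\end{theorem}

\begin{proof}
Suppose that $p_0$ forces that $\dot\bT$ is such a forcing, that $t\in\dot\bT$, and that the sets $\dot Z_i$, for $i<\omega$, are $\dot\bT$-nowhere dense. Let $\delta\in\{0,1\}$. It suffices to find $x\in[t]$ and $q\le p_0$ such that $q$ forces $x\notin\bigcup_i\dot Z_i$, and $q$ forces that $x\in X_h$ if and only if $\delta=0$.

Using $\sigma$-closure, find $p\le p_0$ and a countable set $\mathcal T$ of trees with the following properties.
\begin{itemize}
\item $t\in\mathcal T$, the set $\mathcal T$ is closed under restriction to nodes, and $p\Vdash\mathcal T\subseteq\dot\bT$.
\item For all $t'\in\mathcal T$ and $i<\omega$ there is $t''\subseteq t'$ in $\mathcal T$ with $p\Vdash[t'']\cap\dot Z_i=\emptyset$.
\end{itemize}
The members of $\mathcal T$ are $h$-dense Silver trees.

By (G1), we can choose a branch $y=\{v_n:n<\omega\}$ with $v_0=\langle\delta\rangle$ and $v_n\in C(A^p_n,v_{n-1})$ for $n\ge1$. By \eqref{An} we have $y\in p^\to$, and
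\begin{equation}\label{above}
y'\to y\ \text{ and }\ y\not\to y'\quad\text{for every branch }y'\in p.
\end{equation}

Next build a decreasing sequence in $\mathcal T$ below $t$. At step $i$, first shrink the tree so that $p$ forces its body to miss $\dot Z_i$. Then use Lemma~\ref{hit} to restrict it to a node that ensures $v_n\in\hat x$ for some $n\ge i$. By compactness, some $x$ lies in the bodies of all these trees. So $x\in[t]$, the set $y\cap\hat x$ is infinite, and $p\Vdash x\notin\bigcup_i\dot Z_i$.

Let $p'\le p$ be the ideal generated by $p$ and $y$. Its branches are $y$ and the branches in $p$. By Lemma~\ref{randomguard}, some guard $\bar w$ for $p'$ blocks $\hat x$. Put $q=p'[\bar w]$, and suppose that $q\in F$.

Any branch in $Y\setminus p'$ belongs to some condition below $q$. It lies in $(p')^\to$ by Lemma~\ref{basic}(2), so it has finite intersection with $\hat x$ by Lemma~\ref{block}. Hence $y\in Y(x)$, and all other members of $Y(x)$ are branches in $p$. By \eqref{above}, $y$ is the unique last contact of $x$. Thus $x\in X_h$ if and only if $\delta=0$.

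Finally take $\bT$ to be Cohen forcing, whose trees have cofinitely many splitting levels. We may choose $h(n)=n+1$; for any other $h$, the proof applies to these trees as well, because $J_n$ can be taken of length at least $|\Omega_n|$, which we assume from the outset. It follows that neither $X_h$ nor its complement is meager in any basic open set. So $X_h$ lacks the Baire property.
\end{proof}

The Main Theorem follows from Corollary~\ref{LMR} and Theorems~\ref{PSP} and~\ref{failure}. The table records for which forcings all sets are measurable in $W[F]$.

\begin{center}
\begin{tabular}{|c|c|}\hline
Forcing & All sets measurable in $W[F]$\\ \hline
random & yes\\ \hline
Mathias, Silver, Laver, Miller, Sacks & yes\\ \hline
Cohen & no\\ \hline
$\mathias^+_\varepsilon$, $\mathias^-_\varepsilon$, $\mathias^+$, $\mathias^-$ & no\\ \hline
$\silver^+_\varepsilon$, $\silver^-_\varepsilon$, $\silver^+$, $\silver^-$ & no\\ \hline
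\end{tabular}
\end{center}

The last row is not a consequence of the failure of the Baire property, since $\silver^+_\varepsilon$-measurability of all sets is compatible with that failure \cite[Section 8]{LMS}. Our method cannot keep $\silver^+_\varepsilon$-measurability, and it leaves the following questions open.

\begin{question}
Assume $\ZF+\DC$, and that all sets are completely Ramsey and $\silver^+_\varepsilon$-measurable. Do all sets have the Baire property?
\end{question}

\begin{question}
Let $\bT$ be a Suslin proper tree-forcing that adds no Cohen real. Is it consistent with $\ZF+\DC$ that all sets are $\bT$-measurable and some set lacks the Baire property?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bartoszynski} T. Bartoszy\'nski, Additivity of measure implies additivity of category, \emph{Trans. Amer. Math. Soc.} 281 (1984), 209--213.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

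\bibitem{BHL} J. Brendle, L. Halbeisen and B. L\"owe, Silver measurability and its relation to other regularity properties, \emph{Math. Proc. Cambridge Philos. Soc.} 138 (2005), 135--149.

\bibitem{BL} J. Brendle and B. L\"owe, Solovay-type characterizations for forcing-algebras, \emph{J. Symbolic Logic} 64 (1999), 1307--1323.

\bibitem{CG} B. Chor and O. Goldreich, Unbiased bits from sources of weak randomness and probabilistic communication complexity, \emph{SIAM J. Comput.} 17 (1988), 230--261.

\bibitem{DT} C. A. Di Prisco and S. Todorcevic, Perfect-set properties in $L(\mathbb R)[U]$, \emph{Adv. Math.} 139 (1998), 240--259.

\bibitem{Erdos} P. Erd\H os, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{FFK} V. Fischer, S. D. Friedman and Y. Khomskii, Cicho\'n's diagram, regularity properties and $\mathbf\Delta^1_3$ sets of reals, \emph{Arch. Math. Logic} 53 (2014), 695--729.

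\bibitem{FS} S. D. Friedman and D. Schrittesser, Projective measure without projective Baire, \emph{Mem. Amer. Math. Soc.} 267 (2020), no. 1298.

\bibitem{HLZ} J. He, J. Luo and S. Zhang, Ramsey property and pathological sets: almost disjointness, independence and other maximal objects, arXiv:2604.26570, 2026.

\bibitem{JS} J. Ihoda (H. Judah) and S. Shelah, $\Delta^1_2$-sets of reals, \emph{Ann. Pure Appl. Logic} 42 (1989), 207--223.

\bibitem{Laguzzi} G. Laguzzi, On the separation of regularity properties of the reals, \emph{Arch. Math. Logic} 53 (2014), 731--747.

\bibitem{LMS} G. Laguzzi, H. Mildenberger and B. Stuber-Rousselle, Mathias and Silver forcing parametrized by density, arXiv:2102.06009, 2021.

\bibitem{LZ} P. B. Larson and J. Zapletal, \emph{Geometric Set Theory}, Math. Surveys Monogr. 248, Amer. Math. Soc., 2020.

\bibitem{Mathias} A. R. D. Mathias, Happy families, \emph{Ann. Math. Logic} 12 (1977), 59--111.

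\bibitem{RS} J. Raisonnier and J. Stern, The strength of measurability hypotheses, \emph{Israel J. Math.} 50 (1985), 337--349.

\bibitem{Shelah84} S. Shelah, Can you take Solovay's inaccessible away?, \emph{Israel J. Math.} 48 (1984), 1--47.

\bibitem{Shelah85} S. Shelah, On measure and category, \emph{Israel J. Math.} 52 (1985), 110--114.

\bibitem{Solovay} R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.

\end{thebibliography}

\end{document}
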